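\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{fullpage,times}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\A{\mathcal{A}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\1{\mathtt{1}}
\def\0{\mathtt{0}}
\def\hs{\mathtt{\#}}
\def\jk{\mathtt{\_}}
\def\vh{\mathbf{h}}
\def\vb{\mathbf{b}}
\def\vc{\mathbf{c}}
\def\ve{\mathbf{e}}
\def\vf{\mathbf{f}}
\def\vy{\mathbf{y}}
\DeclareMathOperator{\mis}{mis}

\title{Tight bounds for computing seed sensitivity\\ and a faster algorithm for spaced seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kucherov, No\'e and Roytberg compute the sensitivity of a subset seed of span $s$ and weight $w$ with an automaton of $\O(w2^r)$ states, where $r=s-w$. We lower this bound in three ways. For every subset seed and every probability transducer, we remove the factor $w$ from the running time. For seeds of unbounded weight, we build an unambiguous automaton of size $2^{\theta s+o(s)}$, where $\theta=\log_2q/(1+\log_2q)$ and $q$ is the size of the alphabet; for spaced seeds this is $2^{s/2+o(s)}$. Under the Strong Exponential Time Hypothesis, the exponent $r$ is optimal, and so is $\theta s$ when $q$ is a power of two. Finally, we show that the Bernoulli model escapes this barrier: there the sensitivity of every spaced seed can be computed exactly in time $1.99^r$, up to a polynomial factor.
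\end{abstract}

\section{Introduction}

Similarity search programs examine a pair of sequence regions only when a short pattern, called a {\em seed}, occurs in their alignment. Patterns with don't-care positions, or {\em spaced seeds}, make better filters than contiguous ones \cite{BK,MTL}. To choose a seed, one needs its {\em sensitivity}, the probability that it occurs in a random alignment of interest.

For a spaced seed with span $s$, weight $w$ and $r=s-w$ don't-care positions, the sensitivity was first computed under the Bernoulli model, by dynamic programming \cite{KLMT} and by recurrences over hit positions \cite{CZ}. Markov models were treated in \cite{BKS}, using an automaton with $\O(w2^r)$ states, and hidden Markov models in \cite{BBV}. Kucherov, No\'e and Roytberg \cite{KNR} placed these algorithms in one framework, where an automaton $T$ describes the target alignments and a transducer $G$ describes their probabilities. They also introduced {\em subset seeds} over an alphabet of arbitrary size $q$ and gave a deterministic automaton with at most $(w+1)2^r$ states for them. The resulting running time is
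\begin{equation}\label{eq:old}
\O\bigl(w\,2^r\,q\,|Q_T|\,|Q_G|^2\bigr).
\end{equation}

Later work compared this automaton with the Aho--Corasick and the minimal ones \cite{KNR2}, constructed minimal automata for motifs directly \cite{Mar}, and made the computation independent of the model parameters \cite{Noe}. Computing the sensitivity is NP-hard already in the uniform model, though it can be approximated in polynomial time \cite{ML}, and deciding whether a seed is lossless is hard as well \cite{NR}. To our knowledge, (\ref{eq:old}) has remained the best worst-case bound for exact computation. No exponent smaller than $r$ was known even for spaced seeds under the Bernoulli model, and the hardness results do not say what the exponent should be.

In the first part of this paper, we work in the full framework of \cite{KNR}. We show that, after a preprocessing that does not involve $T$, the sensitivity of any subset seed can be computed in time $\O(2^rq|Q_T||Q_G|^2)$ (Theorem~\ref{thm:r}). No deterministic seed automaton can give this bound. We then replace $2^r$ by $2^{\theta s+o(s)}$ for all seeds with $w\to\infty$, where $\theta=\log_2q/(1+\log_2q)$ (Theorem~\ref{thm:s}). For spaced seeds $\theta=1/2$, so the gain is exponential whenever $w$ is a fixed fraction of $s$ below one half. For the three-letter DNA alphabet of \cite{KNR}, $2^\theta<1.53$. We also prove that, under the Strong Exponential Time Hypothesis (SETH), the exponent $r$ cannot be reduced by a constant factor, and neither can $\theta s$ when $q$ is a power of two (Theorem~\ref{thm:lower}).

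In the second part, we turn to spaced seeds. We show that a seed needs close to $2^r$ states in both reading directions only if its don't-care positions nearly coincide with a residue class. For all other seeds, $\O(s\,1.99^r)$ states suffice (Theorem~\ref{thm:stab}). Under the Bernoulli model the remaining seeds can be handled by a different method, and we obtain the base $1.99$ for {\em all} spaced seeds (Theorem~\ref{thm:bern}).

Several tools are borrowed. Theorem~\ref{thm:s} combines the graph containers of Kleitman--Winston and Sapozhenko \cite{KW,Sap} with Sch\"utzenberger's bimachines \cite{Sch}. Its exponent $s/2$ was suggested by the count of sumsets due to Alon, Granville and Ubis \cite{AGU}. The lower bound uses the row-per-clause layout of \cite{LMS}. Theorem~\ref{thm:stab} rests on the stability of maximal independent set counts \cite{KP,PP} and on a form of Freiman's $3k-4$ theorem \cite{BG}.

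\section{General Framework}

We recall the setting of \cite{KNR}. Intervals $[a,b]$ consist of integers, and $X\pm Y=\{x\pm y: x\in X,\ y\in Y\}$.

\subsection{Target Alignments and Probabilities}

Alignments are words over an alphabet $\A$ of size $q\ge2$ that contains the match letter $\1$. The target alignments form a language $L_T$, recognized by an acyclic deterministic finite automaton (DFA) $T$ with states $Q_T$ and partial transition function $\psi_T$. A {\em probability transducer} $G$ has states $Q_G$, an initial state, and transition probabilities $\rho_G(g,a,g')$ whose sum over $(a,g')$ is $1$ for each $g$. The probability $\P_G(u)$ of a word $u$ is the total probability of the initial paths labeled $u$.

For $a\in\A$, let $M_a$ be the matrix indexed by $Q_T\times Q_G$ whose entry at $((\tau,g),(\tau',g'))$ is $\rho_G(g,a,g')$ if $\psi_T(\tau,a)=\tau'$, and $0$ otherwise. Let $\ve$ be the unit row vector of the initial pair, and $\vf$ the indicator column of the pairs with $\tau$ final. For $u=u_1\ldots u_n$ put
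\[
\mu(u)=\ve M_{u_1}\cdots M_{u_n}.
\]
Then $\mu(u)\vf$ equals $\P_G(u)$ if $u\in L_T$, and $0$ otherwise. Since $T$ is acyclic, $\mu(u)=0$ for $|u|\ge|Q_T|$.

As in \cite{KNR}, an arithmetic operation has unit cost. The notation $\O^*$ hides factors polynomial in $s$, $q$, $|Q_T|$ and $|Q_G|$. On rational inputs our algorithms use numbers of polynomial length, so their bit complexity is larger only by a factor polynomial in the input size.

\subsection{Seeds and Seed Sensitivity}

A {\em subset seed} of {\em span} $s=m+1$ is a sequence $\pi=\pi_0\ldots\pi_m$ of subsets of $\A$, each containing $\1$. We write $\hs=\{\1\}$ and $\jk=\A$, and set
\[
P=\{j:\pi_j=\hs\},\qquad R=[0,m]\setminus P,\qquad w=|P|,\qquad r=|R|.
\]
Thus the {\em weight} $w$ is the $\hs$-weight of \cite{KNR}. A {\em spaced seed} is a subset seed over $\A=\{\0,\1\}$.

The {\em placements} of $\pi$ in a word $u$ of length $n$ are the elements of $\Theta=[1,n-m]$. A placement $i$ is a {\em hit} if $u_{i+j}\in\pi_j$ for all $j\in[0,m]$. Let $L_0$ be the language of hit-free words. The {\em sensitivity} of $\pi$ is
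\[
1-\frac{\P_G(L_T\cap L_0)}{\P_G(L_T)}.
\]
The denominator takes time $\O(q|Q_T||Q_G|^2)$, so we only discuss the numerator.

A nondeterministic automaton, possibly with several initial states, is {\em unambiguous} if every word labels at most one accepting path. The product algorithm of \cite{KNR} needs nothing more.

\begin{lemma}\label{lem:ufa}
If $U$ is an unambiguous automaton with at most $E$ states and transitions, then the probability $\P_G(L_T\cap L(U))$ can be computed in time $\O(E|Q_T||Q_G|^2)$.
\end{lemma}
\begin{proof}
The product of $U$, $T$ and $G$ is acyclic and has $\O(E|Q_T||Q_G|^2)$ transitions. For each $u\in L_T\cap L(U)$, its accepting paths labeled $u$ correspond bijectively to the initial paths of $G$ labeled $u$. Other words label no accepting path. It remains to sum the path probabilities in topological order.
\end{proof}

\section{Subset seeds}

\subsection{Removing the Weight from the Bound}

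The factor $w$ in (\ref{eq:old}) cannot be removed by finding a smaller DFA.

\begin{example}
Let $w>r\ge2$ and $\pi=\hs\,\jk^{r-1}\hs^{w-r}\jk\,\hs^{r-1}$. Consider the words $u=\1y\0\1^t$ with $y\in\{\0,\1\}^{r-2}$ and $0\le t\le w-r$. The shortest run of $\1$'s that completes a hit has length $s-r-t$, which determines $t$. For $i\in[2,r-1]$, extend $u$ to length $i+m$ with a $\0$ at position $i+w$ and $\1$'s elsewhere. This $\0$ rules out all placements before $i$, so the result has a hit iff $u_i=\1$. Hence every DFA for $L_0$ has at least $(w-r+1)2^{r-2}$ states.
\end{example}

We proceed instead by jumping over runs of $\1$'s. Let $R=\{z_1<\dots<z_r\}$ and $R_k=\{z_1,\ldots,z_k\}$. For a word $u$, let
\[
X(u)=\{j:\pi_0\ldots\pi_j\text{ matches a suffix of }u\}.
\]
Call $u$ {\em clean} if it is empty, or if its last letter is not $\1$ and no hit ends before that letter. For a clean word, $X(u)\subseteq R$. For $0\le k\le r$ and $S\subseteq R_k$, define
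\[
\vh(k,S)=\sum\bigl\{\mu(u):u\text{ is clean and }S\subseteq X(u)\subseteq R_k\bigr\}.
\]
For $S\subseteq R_{k-1}$ we clearly have
\begin{equation}\label{eq:h1}
\vh(k-1,S)=\vh(k,S)-\vh(k,S\cup\{z_k\}).
\end{equation}
For $d\in[1,s]$ put $k(d)=|R\cap[0,m-d]|$ and $l(d)=|R\cap[0,d-1]|$. For $0\le l\le r$ and $S\subseteq R\setminus R_l$, define
\begin{align}
\vb(l,S)&=\sum_{d:\ l(d)=l,\ S-d\subseteq R}\vh(k(d),S-d)\,M_\1^{d-1},\label{eq:b}\\
\vc(l,S)&=\vb(l,S)+\vc(l+1,S\setminus\{z_{l+1}\}),\label{eq:c}
\end{align}
where the last term is omitted for $l=r$. In (\ref{eq:b}), the set $S-d$ lies in $R\cap[0,m-d]=R_{k(d)}$, as required.

\begin{lemma}\label{lem:rec}
We have $\P_G(L_T\cap L_0)=\vc(0,\emptyset)\vf$. Moreover, for every $S\subseteq R$,
\begin{equation}\label{eq:h2}
\vh(r,S)=\ve_S+\sum_{a\ne\1:\ a\in\pi_j\text{ for all }j\in S}\vc(0,S)\,M_a,
\end{equation}
where $\ve_\emptyset=\ve$ and $\ve_S=0$ for $S\ne\emptyset$.
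\end{lemma}
\begin{proof}
Every word is uniquely of the form $u\1^{d-1}$, where $d\ge1$ and $u$ does not end with $\1$. As $\1$ belongs to every $\pi_j$, this word is hit-free iff $u$ is clean, $d\le s$ and $X(u)\subseteq R_{k(d)}$. Unfolding (\ref{eq:c}) gives
\[
\vc(0,S)=\sum_{d=1}^{s}\vh\bigl(k(d),(S\cap[d,m])-d\bigr)M_\1^{d-1},
\]
where a term is zero if its set is not contained in $R$. Taking $S=\emptyset$ proves the first claim.

The nonempty clean words are the words $v=u\1^{d-1}a$ with $u\1^{d-1}$ hit-free and $a\neq\1$. We have $j\in X(v)$ iff $a\in\pi_j$ and either $j<d$ or $j-d\in X(u)$. So $S\subseteq X(v)$ iff $a\in\pi_j$ for all $j\in S$ and $(S\cap[d,m])-d\subseteq X(u)$. Summing $\mu(v)$ over these words gives (\ref{eq:h2}).
\end{proof}

The recurrences are short because few shifts of $R$ overlap $R$ substantially.

\begin{lemma}\label{lem:count}
The equations (\ref{eq:b}) with $S\ne\emptyset$ contain at most $2^{r+1}$ terms altogether.
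\end{lemma}
\begin{proof}
Terms correspond to pairs $(d,S)$ with $\emptyset\ne S\subseteq R\cap(R+d)$. If $z_j$ is the least element of $R\cap(R+d)$, then there are at most $2^{r-j+1}$ choices of $S$, and $d$ is one of the $j-1$ numbers $z_j-z_i$ with $i<j$. Finally, $\sum_{j\ge2}(j-1)2^{r-j+1}=2^{r+1}$.
\end{proof}

\begin{theorem}\label{thm:r}
After a preprocessing of $\pi$ and $G$ in time $\O(s+(r+1)^2|Q_G|^3\log 2s)$, the sensitivity of any subset seed can be computed in time
\[
\O\bigl(2^r\,q\,|Q_T|\,|Q_G|^2\bigr).
\]
If $G$ is deterministic, then $|Q_G|^2$ can be replaced by $|Q_G|$.
\end{theorem}
\begin{proof}
We first shorten the equations (\ref{eq:b}) with $S=\emptyset$. Split $[1,s]$ into at most $2r+1$ intervals on which $k(d)$ and $l(d)$ are constant. An interval $[d_1,d_2]$ with values $k,l$ contributes $\vy=\vh(k,\emptyset)(M_\1^{d_1-1}+\dots+M_\1^{d_2-1})$ to $\vb(l,\emptyset)$, and
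\begin{equation}\label{eq:y}
\vy=\vy M_\1+\vh(k,\emptyset)\bigl(M_\1^{d_1-1}-M_\1^{d_2}\bigr).
\end{equation}
Treat these vectors $\vy$ as further unknowns. By Lemma~\ref{lem:count}, the system (\ref{eq:h1})--(\ref{eq:y}) then has $\O(2^r)$ unknown vectors and $\O(2^rq)$ terms. The terms are listed in time $\O(2^rq)$ by generating subsets one element at a time.

Only $\O((r+1)^2)$ powers $M_\1^d$ occur. The preprocessing computes the corresponding powers of the matrix $(\rho_G(g,\1,g'))_{g,g'}$ by repeated squaring. For each such $d$, all states $\psi_T(\tau,\1^d)$ are found in time $\O(|Q_T|)$ by a depth-first traversal of the forest formed by the $\1$-transitions of $T$.

Split every vector into blocks $\{\tau\}\times Q_G$. Multiplication by $M_a$, or by $M_\1^d$ with $d\ge1$, sends a block to at most one other block, which comes later in a topological order of $T$. This costs $\O(|Q_G|^2)$, or $\O(|Q_G|)$ if $G$ is deterministic. Visit the states $\tau$ in topological order. When $\tau$ is reached, all contributions of earlier blocks have been received. We complete the blocks at $\tau$ using (\ref{eq:h2}), (\ref{eq:h1}), (\ref{eq:y}), (\ref{eq:b}) and (\ref{eq:c}), in this order, and send their contributions forward. Each term is handled once for each $\tau$, and Lemma~\ref{lem:rec} gives the answer.
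\end{proof}

\subsection{An Unambiguous Seed Automaton}

Let $\lambda=\log_2q$ and $\theta=\lambda/(1+\lambda)$. Since a minimum does not exceed a weighted mean,
\begin{equation}\label{eq:min}
\min(2^\alpha,q^\beta)\le2^{\theta\alpha+(1-\theta)\lambda\beta}=2^{\theta(\alpha+\beta)}.
\end{equation}
The automaton will keep track of about $\alpha$ placements, whose status depends on about $\beta$ letters. A small amount of extra information about the word will ensure that $\alpha+\beta$ is hardly larger than $s$.

Assume $w\ge8$, put $K=\lfloor w^{1/3}\rfloor$, and fix a word length $n\ge s$. The set $P$ contains $K$ groups of $K^2$ elements that lie in disjoint intervals. So there is $P'\subseteq P$ with $|P'|=K^2$ and $P'\subseteq[p,p+\ell]$, where $p=\min P'$ and $\ell\le s/K$.

\begin{definition}
Let $F\subseteq[1,n]$. A position $x$ is {\em heavy} for $F$ if at least $K$ elements of $x-P'$ lie outside $(F\cap[1,x-1])-P'$. Put
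\[
A(F)=\Theta\setminus(F-P'),\qquad B(F)=F\cup\{x\in[1,n]:x\text{ is not heavy for }F\}.
\]
The {\em fingerprint} of $u\in\A^n$ is the set $F$ defined from left to right by the following rule: $x\in F$ iff $u_x\ne\1$ and $x$ is heavy for $F$.
\end{definition}

Whether $x$ is heavy depends only on $F\cap[x-\ell,x-1]$.

\begin{lemma}\label{lem:cont}
(i) Let $F$ be the fingerprint of $u$. Then all hits lie in $A(F)$, and $u_x=\1$ for $x\notin B(F)$. Every interval of $4s+1$ integers contains at most $6s/K$ elements of $F$.

(ii) For every $F\subseteq[1,n]$ and every interval $W$ of $s$ integers,
\[
|A(F)\cap W|+|B(F)\cap(W+p)|\le s+2s/K.
\]
\end{lemma}
\begin{proof}
(i) The first two claims follow from the definition. For the third, each $x\in F$ in the interval adds at least $K$ new elements to $F-P'$, and all these elements lie in one interval of $4s+1+\ell\le6s$ integers.

(ii) Let $x\in B(F)\cap(W+p)$. At least $K^2-K$ elements of $x-P'$ belong to $F-P'$. They lie in $(W-[0,\ell])\setminus A(F)$, a set of size at most $s+\ell-|A(F)\cap W|$. Every integer belongs to at most $K^2$ sets $x-P'$. Therefore
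\[
(1-1/K)\,|B(F)\cap(W+p)|\le s+\ell-|A(F)\cap W|,
\]
and the claim follows from $|B(F)\cap(W+p)|\le s$ and $\ell\le s/K$.
\end{proof}

We cut the seed at position $c=m-p$, and match its left part from left to right and its right part from right to left. For a word $u$, a set $A\subseteq\Theta$ and $t\in[0,n]$, put
\begin{align*}
X_t&=\{i\in A\cap[t+1-c,t+1]:u_x\in\pi_{x-i}\text{ for all }x\in[i,t]\},\\
Y_t&=\{i\in A\cap[t-m,t-c]:u_x\in\pi_{x-i}\text{ for all }x\in[t+1,i+m]\}.
\end{align*}
These sets are determined by $X_0=A\cap\{1\}$, $Y_n=A\cap\{n-m\}$ and
\begin{equation}\label{eq:XY}
\begin{aligned}
X_t&=\{i\in X_{t-1}:i>t-c,\ u_t\in\pi_{t-i}\}\cup(A\cap\{t+1\}),\\
Y_{t-1}&=\{i\in Y_t:i<t-c,\ u_t\in\pi_{t-i}\}\cup(A\cap\{t-s\}).
\end{aligned}
\end{equation}
A placement $t-c\in A$ is a hit iff $t-c\in X_{t-1}\cap Y_t$ and $u_t\in\pi_c$.

We now define the automaton $U_n$. Take $t\in[1,n]$ and a set $\Phi\subseteq[t-2s,t+2s]\cap[1,n]$ with $|\Phi|\le6s/K$. This set is a guess for the fingerprint near $t$. Write $A=A(\Phi)$ and $B=B(\Phi)$. We form two lists.
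\begin{itemize}
\item The list $\mathcal X$ contains either all subsets of $A\cap[t-c,t]$, or the values of $X_{t-1}$ for all choices of the letters in $B\cap[t-c,t-1]$, the other letters being $\1$. We use the option with fewer cases.
\item The list $\mathcal Y$ is formed in the same way for $Y_t$, from the placements in $A\cap[t-m,t-c]$ or from the letters in $B\cap[t+1,t+p]$.
\end{itemize}
Consider all $X\in\mathcal X$, $Y\in\mathcal Y$ and $a\in\A$ such that
\begin{itemize}
\item[(a)] $t\in\Phi$ iff $a\ne\1$ and $t$ is heavy for $\Phi$;
\item[(b)] $t-c\notin X\cap Y$ or $a\notin\pi_c$.
\end{itemize}
For each of them, $U_n$ has the transition
\[
(t-1,\ \Phi\setminus\{t+2s\},\ X,\ Y')\ \xrightarrow{\ a\ }\ (t,\ \Phi\setminus\{t-2s\},\ X',\ Y),
\]
where $X'$ and $Y'$ are the sets $X_t$ and $Y_{t-1}$ that (\ref{eq:XY}) gives for $X_{t-1}=X$, $Y_t=Y$, $u_t=a$. The states are the endpoints of these transitions. A state $(0,\Phi,X,Y)$ is initial if $X=A(\Phi)\cap\{1\}$, and a state $(n,\Phi,X,Y)$ is final if $Y=A(\Phi)\cap\{n-m\}$.

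\begin{lemma}\label{lem:Un}
The automaton $U_n$ is unambiguous and accepts $L_0\cap\A^n$.
\end{lemma}
\begin{proof}
Suppose $F\cap[t-2s,t+2s]=\Phi$. Then $A(F)$ and $A(\Phi)$ agree on $[t-s,t+1]$, the sets $B(F)$ and $B(\Phi)$ agree on $[t-m,t+m]$, and $t$ is heavy for $F$ iff it is heavy for $\Phi$. So the transitions at step $t$ could equally be defined using $F$.

Consider an accepting path labeled $u$. Its sets $\Phi$ agree on their overlaps, so they are the windows of a single set $F$. By (a), $F$ is the fingerprint of $u$. The boundary conditions and (\ref{eq:XY}) force the other components to be the sets $X_t,Y_t$ of $u$ and $A(F)$. Hence the path is unique. By (b) and Lemma~\ref{lem:cont}(i), $u$ is hit-free.

Conversely, let $u$ be hit-free. By Lemma~\ref{lem:cont}(i), the windows of its fingerprint are small enough, and its sets $X_{t-1},Y_t$ appear in the lists. Conditions (a) and (b) hold, so these data form an accepting path.
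\end{proof}

\begin{theorem}\label{thm:s}
For every subset seed with $w\ge8$, and all $T$ and $G$, the sensitivity can be computed in time
\[
\O^*\bigl(2^{\theta s+\O(s\,w^{-1/3}\log w)}\bigr),\qquad\text{where }\theta=\frac{\log_2q}{1+\log_2q}.
\]
\end{theorem}
\begin{proof}
Fix $t$ and $\Phi$, and let $W=[t-m,t]$. The two ranges of placements used for $\mathcal X$ and $\mathcal Y$ lie in $W$ and share one point. The two ranges of letters are disjoint and lie in $[t-c,t+p]=W+p$. By (\ref{eq:min}) and Lemma~\ref{lem:cont}(ii),
\[
|\mathcal X|\,|\mathcal Y|\le2^{\theta(s+2s/K+1)}.
\]
There are $\sum_{j\le6s/K}\binom{4s+1}{j}=2^{\O(s\log K/K)}$ choices of $\Phi$, and each case takes polynomial time to generate. Apply Lemmas~\ref{lem:ufa} and~\ref{lem:Un} to every $n\in[s,|Q_T|]$. Words shorter than $s$ are all hit-free.
\end{proof}

\subsection{Lower Bounds}

SETH \cite{IP} asserts that for every $\delta>0$ there is $k$ such that the satisfiability of $k$-CNF formulas with $N$ variables cannot be decided in time $\O(2^{(1-\delta)N})$.

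\begin{theorem}\label{thm:lower}
Assume SETH, let $\varepsilon>0$, and let $G$ be the uniform Bernoulli model. Given $\pi$ and $T$, one cannot decide whether the sensitivity equals $1$
\begin{itemize}
\item[(i)] in time $\O^*(2^{(1-\varepsilon)r})$, even for the spaced seeds $\hs\,\jk^r\hs$;
\item[(ii)] in time $\O^*(2^{(1-\varepsilon)\theta s})$, for any fixed $q=2^\lambda$ with $\lambda$ a positive integer. This holds even if the weight is a prescribed polynomial-time computable function $w(s)\le s/(\lambda+1)$ that tends to infinity.
\end{itemize}
\end{theorem}
\begin{proof}
Take $\lambda=1$ in case (i). Identify $\A$ with $\{0,1\}^\lambda$, where $\1=(1,\ldots,1)$, so that a word consists of $\lambda$ binary {\em tracks}. A {\em block} is a binary word of length $2b$ with exactly $b$ ones. Choose a constant $b$ such that $h=\lfloor\log_2\binom{2b}{b}\rfloor$ satisfies $2b\le(1+\varepsilon)h$, and fix a map from the blocks onto $\{0,1\}^h$.

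Consider a $k$-CNF formula with $N$ variables and $\kappa$ nonempty clauses. Put $L=2b\lceil N/(\lambda h)\rceil$, so that $\lambda L\le(1+\varepsilon)N+\O(1)$. A {\em row} is a word of $\A^L$ whose tracks are concatenations of blocks. Decoding its blocks gives an assignment of the variables, and all assignments arise in this way. Call a concatenation $y=y_0\ldots y_{\kappa L-1}$ of $\kappa$ rows {\em valid} if, for every $i$, the $i$-th row satisfies the $i$-th clause. Here rows with even $i$ are complemented bitwise before decoding. Valid words are recognized by an acyclic DFA of polynomial size, which stores the position, the current block of each track, and whether the current clause is already satisfied.

Two blocks with no common $1$ are complementary. Hence the condition
\begin{equation}\label{eq:disj}
\text{for every $t$, no track has a $1$ in both $y_t$ and $y_{t+L}$}
\end{equation}
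says that each row is the complement of the previous one. So the formula is satisfiable iff some valid word satisfies (\ref{eq:disj}).

(i) Let $L_T$ be the set of valid words and $\pi=\hs\,\jk^{L-1}\hs$. A word is hit-free iff it satisfies (\ref{eq:disj}), and $r=L-1$.

(ii) Put $D=\lambda+1$. Let $L_T$ consist of the words $\1^\lambda y_0\1^\lambda y_1\cdots\1^\lambda y_{\kappa L-1}\1^\lambda$ with $y$ valid, and index them so that $y_t$ is at position $Dt$. The seed has span $s=D(L+1)$. For $j\in[1,\lambda]$, let
\[
\pi_j=\pi_{j+DL}=\{a\in\A:\text{track $j$ of $a$ is }1\}.
\]
Put $\hs$ at positions $0,D,\ldots,D(w'-1)$, and $\jk$ at all remaining positions. Here $w'=w(s)$ if $\lambda\ge2$, and $w'=w(s)-2$ if $\lambda=1$, so the weight is $w(s)$.

The placements are the numbers $Dt-j$ with $j\in[0,\lambda]$ and $0\le t<\kappa L-L$. For $j=0$, a hit requires $y_t=\dots=y_{t+w'-1}=\1$. This is impossible once $w'\ge4b$, because these letters then cover a whole block. For $j\ge1$, all constraints fall on padding letters except those at seed positions $j$ and $j+DL$. So $Dt-j$ is a hit iff track $j$ has a $1$ in both $y_t$ and $y_{t+L}$. Again hit-free means (\ref{eq:disj}), and $\theta s=\lambda(L+1)$.

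In both cases the sensitivity is less than $1$ iff the formula is satisfiable. An algorithm with the stated running time would decide this in time $2^{(1-\varepsilon^2)N}N^{\O(1)}$ for every $k$, contradicting SETH.
\end{proof}

Taking $q=2$ and $w=s/2$ in (ii) shows that $2^r$ is optimal also for spaced seeds whose weight is half the span. The theorem remains true if the targets are all words of a given length and a deterministic $G$ is part of the input. Indeed, remove the useless states of $T$ and let $G$ choose uniformly among the outgoing transitions.

\section{Spaced seeds}

In this section $\A=\{\0,\1\}$. In both hard families above, $R$ essentially fills a residue class. We show that such a structure is necessary.

\begin{definition}
A spaced seed is {\em exceptional} if, for some $D\ge1$, there is a residue class $C$ modulo $D$ with $|P\cap C|\le2$ and $|R\setminus C|\le r/7$.
\end{definition}

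Such a class, if there is one, is found in polynomial time by trying all $D\le s$.

\subsection{Size of the Automaton}

Let $S_\pi$ be the reachable part of the seed automaton of \cite{KNR}. It has one absorbing final state. After a hit-free word $v\1^t$, where $v$ does not end with $\1$, its state is $\langle X(v),t\rangle$, with $t<s$.

For $c\in R$, put $R^*=c-(R\cap[0,c])$ and $P^*=c-(P\cap[0,c])$. These sets partition $[0,c]$. Let $\Gamma_c$ be the bipartite graph on two copies of $R^*$ in which $a$ and $b$ are adjacent iff $a+b\in P^*$. We write $\mis(\Gamma)$ for the number of maximal independent sets of a graph $\Gamma$.

\begin{lemma}\label{lem:states}
The automaton $S_\pi$ has at most $1+s\bigl(1+\sum_{c\in R}\mis(\Gamma_c)\bigr)$ states.
\end{lemma}
\begin{proof}
Let $v$ end with $\0$, and suppose $X(v)\ne\emptyset$. Put $c=\max X(v)\in R$. Let $Z$ be the set of $b\in[0,c]$ such that $v_{|v|-b}=\0$. Since $c\in X(v)$, we have $Z\subseteq R^*$. For $a\in R^*$, we have $c-a\in X(v)$ iff $c-a-b\notin P$ for all $b\in Z$, that is, iff $a$ has no neighbor in $Z$. As $X(v)\subseteq R$, the set $c-X(v)$ consists exactly of the non-neighbors of $Z$ on one side of $\Gamma_c$. Together with its own non-neighbors on the other side, it forms a maximal independent set, and this set determines $X(v)$.
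\end{proof}

Many maximal independent sets force a large induced matching. This was proved by Kahn and Park \cite{KP} and sharpened by Palmer and Patk\'os \cite{PP}. The following simple version suffices here.

\begin{lemma}\label{lem:mis}
Let $\xi=1.381$. If a bipartite graph $\Gamma$ has $v$ vertices and no induced matching with more than $\nu$ edges, then $\mis(\Gamma)\le\xi^{v}(2/\xi^2)^{\nu}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:mis}.
\end{proof}

In $\Gamma_c$, a large induced matching in turn forces a long arithmetic progression.

\begin{lemma}\label{lem:ap}
Suppose $\Gamma_c$ has an induced matching with $N$ edges, where $N$ is even and $N>8(r-N+1)$. Then, for some $D\ge1$, the set $R^*$ contains a set $I$ of $N-1$ consecutive multiples of $D$ such that at most one multiple of $D$ above $I$ belongs to $P^*$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:ap}.
\end{proof}

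\begin{theorem}\label{thm:stab}
Let $\pi$ be a spaced seed that is not exceptional, and let $\bar\pi$ be its mirror image. Then $S_\pi$ or $S_{\bar\pi}$ has $\O(s\,1.99^r)$ states. Consequently, for all $T$ and $G$, the sensitivity of $\pi$ can be computed in time $\O^*(1.99^r)$.
\end{theorem}
\begin{proof}
We may assume $r\ge2000$, since both automata have $\O(s2^r)$ states. Suppose that no graph $\Gamma_c$ of $\pi$ has an induced matching with more than $0.89r$ edges. By Lemma~\ref{lem:mis},
\[
\mis(\Gamma_c)\le\bigl(2^{0.89}\xi^{0.22}\bigr)^r<1.9896^r,
\]
and Lemma~\ref{lem:states} gives the bound for $S_\pi$. The same argument applies to $\bar\pi$.

It remains to exclude that both $\pi$ and $\bar\pi$ have such a matching. In that case Lemma~\ref{lem:ap} applies to both, with even values $N>0.89r-1$. Translating back to positions of $\pi$, we get arithmetic progressions $I_1,I_2\subseteq R$, each with more than $0.89r-2$ elements. The residue class of $I_1$ has at most one element of $P$ below $I_1$, and the class of $I_2$ has at most one element of $P$ above $I_2$.

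Now $|I_1\cap I_2|>0.78r-4>(r+1)/2$. If the two differences were distinct, the intersection would contain no two consecutive terms of the progression with the smaller difference, and so it would have at most $(r+1)/2$ elements. Hence $I_1\cup I_2$ is a set of consecutive elements of one class $C$. It follows that $|P\cap C|\le2$ and $|R\setminus C|<0.11r+2\le r/7$. Thus $\pi$ is exceptional, a contradiction.

To compute the sensitivity, generate $S_\pi$ and $S_{\bar\pi}$ in parallel until one of them is complete, and take its complement. In the case of $S_{\bar\pi}$, also reverse all transitions and exchange initial and final states. The result is an unambiguous automaton for $L_0$, and Lemma~\ref{lem:ufa} applies.
\end{proof}

\subsection{The Bernoulli Model}

By Theorem~\ref{thm:lower}, exceptional seeds are hard for general transducers. With independent letters they are easier. As long as the mismatches stay in one residue class, the constraints that matter split into independent chains. When the class changes, few placements survive.

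\begin{lemma}\label{lem:exc}
Let $C$ be a residue class with $|P\cap C|\le2$, and put $r'=|R\setminus C|$. If the letters of a word of length $n\ge s$ are independent, then the probability that it is hit-free can be computed in time $64^{r'}n^{\O(1)}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:exc}.
\end{proof}

\begin{theorem}\label{thm:bern}
Let the targets be all alignments of length $n\ge s$, with independent and not necessarily identically distributed letters. Then the sensitivity of every spaced seed can be computed in time $1.99^r\,n^{\O(1)}$.
\end{theorem}
\begin{proof}
If the seed is exceptional, use Lemma~\ref{lem:exc} and $64^{1/7}<1.82$. Otherwise use Theorem~\ref{thm:stab}, where $T$ and $G$ have $\O(n)$ states.
\end{proof}

\section{Discussion}

Under SETH, we have determined the exponential cost of the general seed sensitivity problem. In terms of $r$ it is $2^r$, and this is reached with no extra factor depending on the seed, apart from the preprocessing. For spaced seeds of unbounded weight, the cost in terms of the span is $2^{s/2+o(s)}$. The Bernoulli model admits a base smaller than $2$ in terms of $r$, although general transducers do not.

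Two questions remain open. We do not know whether $\theta$ is optimal when $q$ is not a power of two, in particular for $q=3$. We also do not claim that the base $1.99$ is optimal, and we have no matching lower bound for the setting of Theorem~\ref{thm:bern}.

Theorems~\ref{thm:s}, \ref{thm:stab} and~\ref{thm:bern} are asymptotic, and we make no claim about their efficiency on the short seeds used in practice. The algorithm of Theorem~\ref{thm:r} has small constants, but we have not tested it experimentally. Since it uses subtractions, its behavior in floating-point arithmetic would need to be examined.

\appendix

\section{Proof of Lemma~\ref{lem:mis}}\label{app:mis}

The hypothesis passes to induced subgraphs, and we use induction on $v$. Suppose some vertex $x$ has degree at least $3$. A maximal independent set that avoids $x$ is maximal in $\Gamma-x$. One that contains $x$ comes from a maximal independent set of the graph obtained by deleting $x$ and its neighbors. The bound follows from $\xi^{-1}+\xi^{-4}<1$.

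Otherwise the components are paths and even cycles. Paths with $3,4,5$ vertices have $2,3,4$ maximal independent sets, and cycles with $4,5,6$ vertices have $2,5,5$. Both sequences continue by the recurrence $a_j=a_{j-2}+a_{j-3}$ \cite{Fur}. Since $\xi^{-2}+\xi^{-3}<1$, every component with $j\ne2$ vertices has at most $\xi^j$ maximal independent sets. The components with two vertices form an induced matching, so there are at most $\nu$ of them. Each contributes a factor $2=\xi^2\cdot(2/\xi^2)$, and $2/\xi^2>1$.\qed

\section{Proof of Lemma~\ref{lem:ap}}\label{app:ap}

We use the following case of a theorem of Bardaji and Grynkiewicz \cite[Corollary~1.2 and the remark after it]{BG}.
\begin{quote}
{\em Let $A',B'$ be sets of $k$ integers with $|A'+B'|\le3k-4$, and let $D$ be the greatest common divisor of the differences of elements of $A'+B'$. Then $A'+B'$ contains an arithmetic progression with difference $D$ and $2k-1$ terms.}
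\end{quote}
Each of $A'$ and $B'$ then lies in one residue class modulo $D$.

Put $e=r-N+1\ge1$, $k=N/2$ and $L=N-1$, so that $N>8e$. Let the edges of the matching be $(a_i,b_i)$, with $a_1<\dots<a_N$. Thus $a_i+b_j\in P^*$ iff $i=j$.

\paragraph{Finding the progression.}
Let $A'=\{a_1,\ldots,a_k\}$ and $B'=\{b_{k+1},\ldots,b_N\}$. For $i\le k<j$ we have $0\le a_i+b_j<a_j+b_j\le c$ and $a_i+b_j\notin P^*$. Hence $A'+B'\subseteq R^*$, and
\[
|A'+B'|\le r<9N/8-1\le3k-4.
\]
So $A'+B'$ contains a progression $I$ with $L$ terms and difference $D$. At most $e$ elements of $R^*$ lie outside $I$. Since $k>e$, both $A'$ and $B'$ meet $I$. Therefore $A'$, $B'$ and $A'+B'$ lie in the same class modulo $D$, and this class must be $0$. Write $I=\{Dx:x\in[u,u+L-1]\}$, with $u\ge0$.

\paragraph{Locating it.}
We claim that $u\le2e$. Let $\alpha,\beta\le e$ be the numbers of elements of $A'$ and of $B'$ below $I$. The remaining elements have at least $(k-\alpha)+(k-\beta)-1=L-\alpha-\beta$ distinct sums. These sums belong to $R^*$ and are at least $2uD$, so at most $L-\min(u,L)$ of them lie in $I$. Thus $R^*$ has at least $\min(u,L)-\alpha-\beta$ elements above $I$. It also has at least $\max(\alpha,\beta)$ elements below $I$. Consequently
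\[
\min(u,L)\le e+\min(\alpha,\beta)\le2e,
\]
and the claim follows from $L>2e$.

\paragraph{Counting edges.}
Suppose that $P^*$ contains two multiples of $D$ above $I$, and take the two smallest. All other multiples of $D$ between $I$ and the larger one belong to $R^*\setminus I$. So each of the two has the form $Dx$ with $u+L\le x\le u+L+e+1$. The number of ordered pairs of elements of $I$ with sum $Dx$ is
\[
L-|x-(2u+L-1)|\ge L-2e-1.
\]
Each of the sets $\{a_i\}$ and $\{b_i\}$ misses at most $r-N=e-1$ elements of $I$. Hence at least $L-2e-1-2(e-1)=N-4e$ of these pairs have the form $(a_i,b_j)$. They are edges of $\Gamma_c$, and so they belong to the induced matching. The two values of $x$ give at least $2(N-4e)>N$ edges, a contradiction.\qed

\section{Proof of Lemma~\ref{lem:exc}}\label{app:exc}

Let $D$ be the modulus of $C$, and $R'=R\setminus C$. A {\em zero} is a position $x$ with $u_x=\0$, and it {\em kills} the placement $i$ if $x-i\in P$. We need the probability that all placements are killed. Letter probabilities $0$ and $1$ are allowed, so conditioning on the values of some letters keeps us within the same model.

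\subsection{Zeros in one residue class}\label{app:one}

Assume first that all letters outside a class $\Omega$ modulo $D$ equal $\1$. Given $\Psi\subseteq\Theta$, we compute in time $4^{r'}n^{\O(1)}$ the probability that all placements in $\Psi$ are killed.

Call $i\in\Psi$ {\em narrow} if $\Omega-i=C$, and {\em wide} otherwise. A narrow placement can be killed only from $i+(P\cap C)$. This set has at most two elements, at a distance that does not depend on $i$. The pairs of this form make up a union of disjoint paths. Dynamic programming along these paths gives the following fact.
\begin{itemize}
\item[($*$)] The probability that given narrow placements are all killed and given letters take given values can be computed in polynomial time.
\end{itemize}
A wide placement $i$ is not killed iff the set of zeros in its {\em window} $[i,i+m]$ is a subset of $(i+R')\cap\Omega$.

We apply inclusion--exclusion to the wide placements only. For a wide $i$ and $H\subseteq(i+R')\cap\Omega$, let
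\[
\varphi(i,H)=\sum_S(-1)^{|S|}\Pr\left[\begin{array}{l}\text{no element of $S$ is killed, all narrow $j<i$ are killed,}\\ \text{and $H$ is the set of zeros in the window of $i$}\end{array}\right],
\]
where $S$ ranges over the sets of wide placements with maximum $i$. Add two dummy indices $0$ and $n+1$ with empty windows, and set $\varphi(0,\emptyset)=1$.

For $i<i'$, let $\chi(i,H,i',H')$ be the probability that all narrow placements between $i$ and $i'$ are killed and that $H'$ is the set of zeros in the window of $i'$, when the letters in the window of $i$ are set according to $H$. By ($*$), it is computed in polynomial time. The events defining $\varphi(i,H)$ involve only letters up to $i+m$, and the new event involves only letters after $i$. So they are independent given the window of $i$, and
\[
\varphi(i',H')=-\sum_{i<i'}\sum_H\varphi(i,H)\,\chi(i,H,i',H').
\]
Using the same formula for $i'=n+1$, we obtain the required probability as $-\varphi(n+1,\emptyset)$. The recurrence has $\O(n^24^{r'})$ terms.

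\subsection{The general case}

Add artificial zeros at positions $0$ and $n+1$. They kill no placement. Call a pair $y<x$ of consecutive zeros a {\em switch} if $y\not\equiv x\pmod D$, or $y=0$, or $x=n+1$. Put
\[
E(y,x)=\{i\in\Theta:y-i\in R\text{ and }x-i\in R\}.
\]
This set contains every placement in $[x-m,y]$ that is killed by neither $y$ nor $x$. It is empty if $y=0$ or $x=n+1$. For any other switch, $y-i$ and $x-i$ cannot both lie in $C$. Thus $|E(y,x)|\le2r'$.

For $X\subseteq E(y,x)$, let $f(y,x,X)$ be the probability of the following event: $(y,x)$ is a switch, all placements below $x-m$ are killed, and $X$ is the set of placements in $[x-m,y]$ that no zero up to $x$ kills. This event depends only on the letters up to $x$. On it, the set of all placements not killed by those letters is
\[
V=X\cup\{i\in\Theta:i>y,\ x-i\notin P\},
\]
which is determined by $(y,x,X)$. The value $f(0,x,\emptyset)$ is the probability that the first zero after $0$ is $x$, provided that no placement lies below $x-m$, and it is $0$ otherwise. The answer is $\sum_yf(y,n+1,\emptyset)$.

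Every switch other than the first has a unique preceding switch. So $f$ can be computed in order of increasing $x$, once we know the transition probabilities from $(y,x,X)$ to $(y',x',X')$, where $x\le y'<x'$ and $y'\equiv x\pmod D$.

The pair $(y',x')$ is the next switch iff $y'$ and $x'$ are consecutive zeros and all zeros strictly between $x$ and $x'$ are congruent to $x$. This condition prescribes the values of some letters. For $X''\subseteq E(y',x')\cap V$, the condition that no element of $X''$ is killed between $x$ and $x'$ prescribes further letters. The probability of these prescriptions is a product, or $0$ if they conflict. Given them, we need the probability that the zeros strictly between $x$ and $x'$ kill all elements of $V$ below $x'-m$. Those zeros lie in one class, so Section~\ref{app:one} applies, with all other letters replaced by $\1$.

We have now found, for every $X''$, the probability of a transition in which at least the placements of $X''$ survive. M\"obius inversion over the subsets of $E(y',x')\cap V$ gives the probability that exactly $X'$ survives, for every $X'$.

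There are $\O(n^24^{r'})$ triples $(y,x,X)$ and $\O(n^24^{r'})$ triples $(y',x',X'')$. Each pair of triples takes time $4^{r'}n^{\O(1)}$, which also covers the inversion. The total time is $64^{r'}n^{\O(1)}$.\qed

\end{document}
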